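\documentclass[pre,aps,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact hysteresis loop and reentrant magnetization jump in the random field Blume Capel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact zero temperature hysteresis loop of the random field Blume Capel model on a Bethe lattice, for every coordination number $z$, external field $H$, crystal field $\Delta$ and Gaussian disorder $\sigma$. We prove that the loop on a large random regular graph converges to it. For $z=3$, the magnetization jumps at arbitrarily weak disorder if and only if $0<\Delta\le 3/2$. Just above $\Delta=3/2$ the jump is reentrant: it is absent at weak and at strong disorder, and present in between. For $\Delta\ge2$ there is no jump at any $\sigma>0$, so the transition reported earlier at $z=3$, $\Delta=3$ is a crossover.
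\end{abstract}

\maketitle

\section{Introduction}

A slowly driven disordered magnet moves between metastable states through avalanches, and its magnetization depends on the history of the field. The standard model of this behaviour is the zero temperature random field Ising model (RFIM) \cite{sethna}. Dhar, Shukla and Sethna found its hysteresis loop exactly on the Bethe lattice \cite{dss}. For Gaussian fields the loop has a jump at weak disorder if the coordination number is $z\ge4$, and no jump at any nonzero disorder if $z=3$.

Martensites and antiferroelectrics can show double loops, which are naturally modelled with a third local state. The simplest such model is the random field Blume Capel model (RFBCM),
\begin{equation}
\mathcal H=-\sum_{\langle ij\rangle}s_is_j-\sum_i(h_i+H)s_i+\Delta\sum_i s_i^2,\qquad s_i\in\{-1,0,1\},
\end{equation}
where the $h_i$ are independent Gaussians of mean zero and standard deviation $\sigma>0$. Aldrin, Khaleque and Sumedha \cite{aks} simulated it on random regular graphs and observed double loops with return point memory. They proposed an approximate Bethe lattice recursion, which agrees with the simulations for $H<0$ but not for $H>0$. They also reported a jump at weak disorder for all $z\ge3$, with critical disorder $\sigma_c=0.40(5)$ at $z=3$, $\Delta=3$.

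The model has since been solved on the complete graph \cite{sa}. At finite $z$ the difficulty, pointed out in Ref.~\cite{aks}, is feedback. A spin that moves from $-1$ to $0$ can raise its neighbours, which can then push it to $+1$. The tree theory of the closely related multi-stage contagion model \cite{melnik} is also approximate. Dynamic cavity equations \cite{km,lmz} treat such feedback exactly on trees, but their unknowns are whole trajectories. We know of no earlier closed solution for the RFBCM loop at finite $z$.

In this paper we show that five probabilities suffice to include the feedback exactly, and we prove that the solution describes random regular graphs (Theorem~\ref{t1}). We then determine, for every $z\ge3$ and every $\Delta$, whether the magnetization jumps at weak disorder (Theorem~\ref{t2}). For $z=3$ the answer differs from both the RFIM and Ref.~\cite{aks}.

Section~\ref{dyn} describes the dynamics. Section~\ref{bethe} derives the solution and states the results, and Sec.~\ref{disc} discusses them. The longer proofs are in the appendices.

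\section{Dynamics on a regular graph}
\label{dyn}

Under zero temperature Glauber dynamics an updated spin takes the value of lowest energy. For $\Delta\le0$ the value $0$ is never chosen and the model is the RFIM, so we take $\Delta>0$. Define
\begin{equation}
n_i=s_i+1,\qquad D=2\Delta,\qquad y=H-z+\Delta,\qquad y_i=y+h_i,
\end{equation}
and let $S_i$ be the sum of $n_j$ over the neighbours of $i$. The update is the threshold rule (see also Ref.~\cite{sa})
\begin{equation}
n_i\to g(y_i+S_i),\qquad g(\xi)=\mathbf 1\{\xi\ge0\}+\mathbf 1\{\xi\ge D\}.
\end{equation}
We write $\Phi$ and $\phi$ for the standard normal distribution function and density, and set
\begin{equation}
F(k)=\Pr(y_i+k\ge0)=\Phi\big((y+k)/\sigma\big).
\end{equation}
We follow the ascending branch $m(H)$, which starts from $n\equiv0$ at $H=-\infty$. By spin reversal, the descending branch is $-m(-H)$.

Since $g$ is nondecreasing, the dynamics has the no passing property, from which return point memory follows \cite{middleton,sethna}. Reference~\cite{aks} describes the dynamics as non-abelian. Along a branch of the loop, however, the usual RFIM argument \cite{dss} applies. Call a move \emph{legal} if it raises $n_i$ to a value not exceeding $g(y_i+S_i)$.

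\begin{lemma}\label{l1}
Any sequence of legal moves from $n\equiv0$ to a stable state ends in the least configuration satisfying $n_i\ge g(y_i+S_i)$ for all $i$. This is the state on the ascending branch, whatever the order of updates and the size of the field steps. The same holds with some spins held fixed.
\end{lemma}

\begin{proof}
If $\bar n$ satisfies the inequalities, legal moves preserve $n\le\bar n$. A stable state satisfies them itself, so it is the least solution. Glauber updates and field increments preserve the property that $n_i\le g(y_i+S_i)$ for all $i$. Hence all moves are upward, and they are legal at the final field.
\end{proof}

On an infinite graph the final state is the sitewise limit when every site is updated infinitely often.

\section{Solution on the Bethe lattice}
\label{bethe}

\subsection{Recursion relations}

Consider the branch hanging from a site $j$ with parent $i$. For the RFIM one needs only the final state of $j$ with $i$ held down \cite{dss}. Here we record two final values of $n_j$: the value $u$ with $n_i$ held at $0$, and the value $v$ with $n_i$ held at $1$. The response to $n_i=2$ is not needed, because $i$ can then rise no further. We call
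\[
\mu_{j\to i}=(u,v)\in\{00,01,02,11,12,22\}
\]
a \emph{message}. Both entries depend on the same random fields, so we keep their joint law.

Let $U$ and $V$ be the sums of the first and second entries of the $z-1$ messages entering $j$ from its other neighbours. Put
\begin{equation}
W=\min(U,V-D),\qquad \nu(\xi)=\mathbf 1\{\xi+U\ge0\}+\mathbf 1\{\xi+W\ge0\}.
\end{equation}
On any $z$-regular graph we define the message update $f$ by
\begin{equation}
\mu_{j\to i}=\big(\nu(y_j),\ \nu(y_j+1)\big).
\label{rule}
\end{equation}
It is nondecreasing in $y_j$ and in each entry of each input. Therefore the messages $\mu^t$ obtained by $t$ parallel updates from $00$ increase to a limit $\mu^\infty$. Let $\hat n_i(\mu)$ denote $\nu(y_i)$ computed from all $z$ messages entering $i$.

\begin{lemma}\label{l2}
The final state satisfies $n_i\le\hat n_i(\mu^\infty)$. If the ball of radius $t$ about $i$ is a tree, it also satisfies $n_i\ge\hat n_i(\mu^t)$.
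\end{lemma}

\begin{proof}
For the lower bound, hold the spins outside the ball at $0$, which can only lower the final state. Work inwards from the leaves, with the parent of $j$ held at $p\in\{0,1\}$. First keep $n_j=0$ and relax the branches below $j$, whose top spins then sum to $U$. If $y_j+p+U<0$, the state is stable with $n_j=0$. Otherwise it is legal to set $n_j=1$. Relaxing the branches again makes the sum $V$, by Lemma~\ref{l1}. If $y_j+p+V<D$ the state is stable with $n_j=1$, and otherwise $n_j$ reaches $2$. This is Eq.~(\ref{rule}). At the centre the same steps give $\hat n_i(\mu^t)$.

For the upper bound write $\mu^\infty_{j\to i}=(R_{ji}(0),R_{ji}(1))$. We claim that throughout the relaxation, for all neighbours $i,j$ and $p\in\{0,1\}$,
\[
n_i\le p\quad\Longrightarrow\quad n_j\le R_{ji}(p).
\]
This holds initially. It could first fail only through a move of $j$, with $n_i\le p$ and $c=R_{ji}(p)\le1$. Before that move $n_j\le c$, so every other neighbour $k$ has $n_k\le R_{kj}(c)$. If $c=0$ this gives $y_j+S_j\le y_j+p+U<0$. If $c=1$ it gives $y_j+S_j\le y_j+p+V<D$. In neither case can $n_j$ exceed $c$, which proves the claim. The same argument with $c=\hat n_j(\mu^\infty)$ and all $z$ neighbours proves the bound.
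\end{proof}

On the Bethe lattice the messages entering a site are independent. Equation~(\ref{rule}) thus maps their law $\pi$ to $\pi'=T\pi$, where
\begin{equation}
\begin{aligned}
\pi'_{00}&=\av{1-F(U+1)}, &
\pi'_{01}&=\av{F(U+1)-F(\max(U,W+1))},\\
\pi'_{02}&=\av{[F(W+1)-F(U)]_+},\qquad &
\pi'_{11}&=\av{[F(U)-F(W+1)]_+},\\
\pi'_{22}&=\av{F(W)}, &
\pi'_{12}&=\av{F(\min(U,W+1))-F(W)}.
\end{aligned}
\label{rec}
\end{equation}
Here $[\xi]_+=\max(\xi,0)$, and $\av{\cdot}$ is the average over $z-1$ independent messages of law $\pi$. The average over $z$ messages is written $\av{\cdot}_z$. After normalization, $T\pi=\pi$ is a system of five polynomial equations of degree $z-1$.

\subsection{Results}

We order messages entrywise. For laws we write $\pi\preceq\pi'$ if $\pi(A)\le\pi'(A)$ for every increasing set $A$. The map $T$ preserves this order and is nondecreasing in $H$. Hence the iterates $T^t\delta_{00}$ increase to the least fixed point, which we call $\pi$ from now on.

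\begin{theorem}\label{t1}
Let $z\ge3$, $\Delta>0$ and $\sigma>0$.

(a) On the Bethe lattice, for every $H$, $\Pr(s_i\ge0)=\av{F(U)}_z$ and $\Pr(s_i=1)=\av{F(W)}_z$. The magnetization is
\begin{equation}
m(H)=\av{F(U)+F(W)}_z-1.
\label{mag}
\end{equation}

(b) On a uniformly random $z$-regular graph with $N$ sites, the magnetization $m_N(H)$ converges in probability to $m(H)$ at every $H$ where $m$ is continuous.
\end{theorem}

\begin{proof}
On the tree Lemma~\ref{l2} holds for all $t$, so $n_i=\hat n_i(\mu^\infty)$. The $z$ incoming messages are independent of each other and of $h_i$, and have law $\pi$. This gives (a). Part (b) is proved in Appendix~\ref{appA}.
\end{proof}

The recursion of Ref.~\cite{aks} results from replacing $W$ by $U-D$. Now $W\ge U-D$, and the inequality is strict whenever an input equals $01$. This has positive probability, since Eq.~(\ref{rec}) gives $\pi_{00}>0$ and then $\pi_{01}>0$. By induction the exact law of $u$ dominates the approximate one, and at the fixed point it gives strictly more weight to $u=2$. The earlier values of $m$, $\Pr(s_i=1)$ and $\Pr(s_i\ge0)$ are therefore strict lower bounds at every $H$. The last of these had been taken to be exact.

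The exact solution lets us decide when the loop is discontinuous.

\begin{theorem}\label{t2}
For $z=3$ the following hold.

(a) If $0<\Delta<3/2$, then $m$ has a jump whenever $\sigma\le\frac16\min(2\Delta,\,1,\,3-2\Delta)$.

(b) There is $\sigma_0>0$ such that $m$ has a jump whenever $\sigma\le\sigma_0$ and $0\le2\Delta-3\le\sigma\,\Phi(-1/\sigma)^2$.

(c) For each $\Delta>3/2$, $m$ is continuous for all sufficiently small $\sigma$.

(d) If $\Delta\ge2$, then $m$ is continuous for every $\sigma>0$.

\noindent For $z\ge4$ and any $\Delta>0$, $m$ has a jump for all sufficiently small $\sigma$. For any $z\ge3$ and $\Delta>0$, $m$ is continuous if $\sigma\ge4(z-1)$.
\end{theorem}

The jumps are established in Appendix~\ref{appB} and the continuity statements in Appendix~\ref{appC}. Table~\ref{tab} collects the results for $z=3$. In particular, fix $\Delta$ with $0<2\Delta-3\le\sigma_0\Phi(-1/\sigma_0)^2$. The loop is then continuous at small $\sigma$, discontinuous at $\sigma_0$, and continuous again at large $\sigma$. Adding disorder can thus create a jump.

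\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Crystal field & Weak disorder & Stronger disorder\\ \hline
$\Delta\le0$ (RFIM \cite{dss}) & continuous & continuous for all $\sigma$\\
$0<\Delta\le3/2$ & jump & continuous for large $\sigma$\\
$3/2<\Delta<2$ & continuous & reentrant jump for $\Delta$ near $3/2$\\
$\Delta\ge2$ & continuous & continuous for all $\sigma$\\ \hline
\end{tabular}
\caption{Nature of the hysteresis loop for $z=3$.}
\label{tab}
\end{table}

When $m$ is continuous, monotonicity makes the convergence in Theorem~\ref{t1}(b) uniform in $H$. So for $z=3$, $\Delta=3$ and any fixed $\sigma>0$, the largest avalanche on the random graph involves a vanishing fraction of the spins.

\section{Discussion}
\label{disc}

We have found the exact major loop of the RFBCM on the Bethe lattice and on random regular graphs. For $z=3$, an arbitrarily small positive crystal field produces a weak disorder jump that the RFIM lacks, and a large crystal field removes it.

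The limit of large $\Delta$ suggests why simulations indicated a jump at $z=3$, $\Delta=3$. As $D\to\infty$ at fixed $y$, Eq.~(\ref{rec}) becomes the RFIM recursion with coupling $1/2$. For $z=3$ the probability $x=\Pr(u=0)$ then equals $1/2$ at $y=-1$, where
\[
\left|\frac{dx}{dH}\right|=\frac{\phi(0)+\phi(1/\sigma)}{4\sigma\,\Phi(-1/\sigma)}.
\]
At $\sigma=0.4$ the inverse slope is about $0.024$. This is comparable to the field step $0.01$ used in Ref.~\cite{aks}, and it falls very rapidly for smaller $\sigma$. For $z=4$ the limiting recursion has half the RFIM critical disorder $1.78$ \cite{dss}, or $0.89$. This is consistent with the value $0.9(2)$ simulated at $\Delta=3$ and $5$ in Ref.~\cite{aks}.

For $z=3$, the supremum of the crystal fields that allow a jump lies in $(3/2,2]$. We have not determined its value. The minor loops and avalanche size distributions also remain to be calculated.

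\appendix

\section{Convergence on random regular graphs}
\label{appA}

Lemma~\ref{l2} reduces Theorem~\ref{t1}(b) to showing that few messages change after a large fixed time $t$. Comparing the late changes with a subcritical branching process is the strategy of Cooley, Lee and Ravelomanana \cite{clr}. Their theorem assumes that the recursion is a local contraction in total variation. We do not assume this, and give a direct proof.

Let $\Sigma$ be the smallest set of messages that contains $00$ and is closed under $f$ for all values of $y_j$. It contains $22$ and every message that ever occurs. Each of its elements has positive probability under $\pi$, because $\pi_{00}>0$ and every attainable output arises from an interval of $y_j$ of positive length.

\subsection{Linear stability for almost every field}

Let $L$ be the derivative of $T$ at $\pi$, acting on signed measures on $\Sigma$ of total mass zero. Let $K$ be the cone of such measures that are nonnegative on all increasing sets. Monotonicity of $f$ gives $LK\subset K$.

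For fixed inputs, the output of $f$ lies in a given increasing set $A\ne\emptyset,\Sigma$ exactly when $y_j$ reaches a finite threshold. Thus $\kappa=\partial_HT(\pi)$ is strictly positive on all such sets, and lies in the interior of $K$.

Being monotone, $\pi(H)$ is differentiable for almost every $H$. Fix such an $H$. Then $\dot\pi\in K$ and $\dot\pi=L\dot\pi+\kappa$, so
\[
\dot\pi-\sum_{k<n}L^k\kappa=L^n\dot\pi\in K\qquad\text{for all }n.
\]
It follows that $L^k\kappa\to0$. Every measure of mass zero lies between two multiples of $\kappa$ in the order defined by $K$. Hence $L^k\to0$, and in finite dimension this convergence is exponential.

\subsection{A subcritical branching process}

The \emph{data} of a site are its $z$ incoming messages and the interval in which $y_j$ lies, among those cut out by the finitely many thresholds of $f$ and $\hat n$. Let $\mathsf P$ be the law of the data when the messages are independent of each other and of $y_j$, with law $\pi$.

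An individual of type $(a,a',b)$, with $a\le a'$, is an edge whose forward message is raised from $a$ to $a'$ and whose backward message is $b$. The site at its head draws data from $\mathsf P$, conditioned on receiving $a$ and sending $b$ along this edge. The children are the other edges of that site whose outgoing messages change when $a$ is replaced by $a'$.

If $b$ is drawn from $\pi$, the conditioning on $b$ averages out, since $T\pi=\pi$. On each of the other edges, the backward message then again has law $\pi$ and is independent of the old and new forward messages on that edge. Write $|c|=u+v$ for $c=(u,v)$. Every change raises $|c|$ by at least one, so the mean size of generation $k\ge1$ is at most
\[
\sum_c|c|\,[L^k(\delta_{a'}-\delta_a)](c).
\]
This is summable in $k$. As $\pi(b)>0$ for all $b\in\Sigma$, the mean total progeny $\chi$ of every type is finite, counting the individual itself. The expected sum of $\chi$ over the children of an individual is its own $\chi$ minus one.

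\subsection{Counting message configurations}

Generate the graph by a uniform pairing of $zN$ half-edges. The result is simple with probability bounded away from zero, and is then uniform \cite{bollobas}. It is therefore enough to control the messages in this model.

A \emph{record} assigns an incoming and an outgoing message in $\Sigma$ to each half-edge. A site is \emph{defective} if its outgoing messages do not all obey Eq.~(\ref{rule}). A record is \emph{$\varepsilon$-typical} if at most $\varepsilon N$ sites are defective and the empirical law of the site data is within $\varepsilon$ of $\mathsf P$. For any $\varepsilon$ and any sufficiently large fixed $t$, the record given by $\mu^t$ is $\varepsilon$-typical with probability tending to one. This follows from the law of large numbers for neighbourhoods of fixed radius and the convergence of $\mu^t$ on the tree.

Let $\mathcal S$ be the Shannon entropy of $\pi$. For given fields there are at most $e^{N[z\mathcal S+o(1)]}$ typical records, where $o(1)$ vanishes as $N\to\infty$ and then $\varepsilon\to0$. The reason is that the incoming messages determine the outgoing ones except at defective sites.

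A pairing is \emph{compatible} with a record if it joins half-edges labelled $(a,b)$ to half-edges labelled $(b,a)$. In a typical record the number with label $(a,b)$ is $N_{ab}=zN[\pi(a)\pi(b)+O(\varepsilon)]$. By Stirling's formula the probability of compatibility is either zero or
\[
\frac{\prod_{\{a,b\},\,a\ne b}N_{ab}!\ \prod_a(N_{aa}-1)!!}{(zN-1)!!}=e^{-N[z\mathcal S+o(1)]}.
\]
The expected number of compatible typical records is thus at most $e^{o(1)N}$.

We prove the following claim below. \emph{For each $\delta>0$ there is $c>0$ such that, for all small $\varepsilon$, large $N$ and every $\varepsilon$-typical record, a uniform compatible pairing has the following property with probability at least $1-e^{-cN}$. There are messages $\mu'\ge f(\mu')$ that differ from the record on at most $\delta N$ edges.}

Given the claim, choose $\varepsilon$ so that the $o(1)$ above is less than $c$. By a union bound, with probability tending to one every compatible typical record has such a $\mu'$. This includes the record of $\mu^t$. Monotonicity gives $\mu^t\le\mu^\infty\le\mu'$, so $\mu^t$ and $\mu^\infty$ differ on at most $\delta N$ edges.

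Lemma~\ref{l2} now places $m_N+1$ within $O(\delta)$ of the site average of $\hat n_i(\mu^t)$. Letting $N\to\infty$, $t\to\infty$ and $\delta\to0$ proves convergence for almost every $H$. Since $m_N$ is monotone in $H$, convergence extends to all continuity points of $m$.

\subsection{Proof of the claim}

We reveal the compatible pairing one edge at a time. At the start, defective sites are called \emph{saturated} and all others \emph{fresh}. Saturated sites always send $22$ on every edge. As long as one of them has an unrevealed half-edge, we start an avalanche there, as follows.

Reveal the partner of the half-edge. If it lies on a fresh site, that site joins the avalanche and ceases to be fresh. Recompute its other outgoing messages using the new input, and follow in the same way each one that has risen. If the partner lies on a site that is not fresh, a \emph{collision} occurs and this branch stops. When an avalanche with a collision has finished, saturate all its sites and all sites of the avalanches that it hit.

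The messages $\mu'$ at the end differ from the record only on revealed edges. They satisfy $\mu'\ge f(\mu')$. This is trivial at saturated sites. Fresh sites have their recorded inputs. Every other site belongs to an avalanche involved in no collision, so its only changed input is the one already processed.

Take a small $\theta\le\delta$ and $\varepsilon\le\theta^2$, and stop the exploration if $\theta N$ edges have been revealed. Below, $C$ denotes constants independent of $\theta$, $\varepsilon$ and $N$. Each partner is uniform among the remaining half-edges of the required label, and every label has positive density. So each step is within $C\theta$ in total variation of a step of the branching process, and is a collision with probability at most $C\theta$.

For small $\theta$, the sum of $\chi$ over the pending edges of an avalanche therefore has bounded increments and drift at most $-1/2$. By Azuma's inequality, the avalanche reveals more than $k$ edges with conditional probability at most $Ce^{-k/C}$. The successive avalanche sizes are thus dominated by independent copies of a variable $X\ge1$ with an exponential tail, whose law does not depend on $\theta$ or $\varepsilon$.

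Let $M=\lfloor\theta N/(2\,\mathbb EX)\rfloor$, and fix $\ell$ with $\mathbb E[X\mathbf 1\{X>\ell\}]<1/(4z)$. By Chernoff bounds, the following hold for the first $M$ avalanches, except with probability $e^{-c(\theta)N}$:
\begin{itemize}
\item they reveal fewer than $\theta N$ edges;
\item those of size greater than $\ell$ have total size at most $M/(3z)$;
\item they have at most $2C\theta^2N$ collisions.
\end{itemize}
Each collision saturates at most two avalanches. The number of saturated sites is then at most
\[
\varepsilon N+4C\ell\theta^2N+M/(3z),
\]
which is less than $M/z$ for small $\theta$. Each saturated site starts at most $z$ avalanches. The exploration therefore ends before the $M$th avalanche, having revealed fewer than $\delta N$ edges. \qed

\section{Existence of jumps}
\label{appB}

Write $x,w,r$ for the probabilities of $u=0,1,2$, and $\tilde x,\tilde w,\tilde r$ for those of $v=2,1,0$. As $H\to\infty$, $x\to0$ and $\tilde x\to1$. Both terms of Eq.~(\ref{mag}) are nondecreasing in $H$, and $F$ is strictly increasing. A jump of $x$ therefore forces a jump of $m$. So does a jump of $\tilde x$ when $W=V-D$ identically. In each case below we show that one of these probabilities skips a value.

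\subsection{The case $z=3$, $0<D<3$}

Let $k_-=\max(1,2-D)$, $k_+=\min(2,4-D)$ and $y_0=-(k_-+k_+)/2$. Then $k_+-k_-=\min(D,1,3-D)$. Under the hypothesis of Theorem~\ref{t2}(a),
\[
\eta=\Phi\big(-(k_+-k_-)/(2\sigma)\big)\le\Phi(-3)<0.0014.
\]

At $y=y_0$ we have $F(k)\le\eta$ for $k\le k_-$. Put $\alpha=1-\pi_{00}$ and $\beta=1-x$. One step of the recursion gives
\begin{equation}
\alpha'\le2\beta+\eta,\qquad \beta'\le2r+\beta^2+\eta,\qquad r'\le\alpha^2+\eta.
\label{low}
\end{equation}
The last bound holds because $W\le2-D$ if either input is $00$. These inequalities preserve the region $\alpha\le13\eta$, $\beta\le6\eta$, $r\le2\eta$. Hence $x>0.99$ at $y_0$.

For $y\ge y_0$ we have $F(k)\ge1-\eta$ for $k\ge k_+$. If one input has $v=2$ and the other has $u\ge1$, then $W+1\ge k_+$. If both have $u\ge1$ and $v=2$, then $W\ge k_+$. Suppose that $x=1/20$. The fixed point then satisfies
\[
\tilde x\ge(1-\eta)[2\tilde x(1-x)-\tilde x^2],\qquad
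r\ge(1-\eta)[\tilde x-x]_+^2,\qquad
x\le x^2+2xw+\eta.
\]
Since $\tilde x>0$, the first inequality gives $\tilde x>0.898$. The second gives $r>0.71$, so $w<0.24$. The third gives $x<0.03$, a contradiction. Thus $x$ skips $1/20$, which proves (a).

\subsection{The case $z\ge4$}

Keep $k_-$ and take $k_+=2$, with $y_0$ and $\eta$ defined as before. Then $\eta\to0$ as $\sigma\to0$ for every $D>0$. In place of Eq.~(\ref{low}) we have
\[
\alpha'\le z\beta+\eta,\qquad \beta'\le zr+z^2\beta^2+\eta,\qquad r'\le z^2\alpha^2+\eta.
\]
For small $\eta$ these preserve $r\le2\eta$, $\beta\le3z\eta$, $\alpha\le4z^2\eta$. So $x=1-O(\eta)$ at $y_0$. For $y\ge y_0$,
\[
x\le\Pr(U\le1)+\eta\le zx^{z-2}+\eta\le zx^2+\eta.
\]
This excludes $x=1/(2z)$ once $\eta<1/(4z)$.

\subsection{The case $z=3$, $D\ge3$}

If no input is $02$, then $V-U$ is at most the number of inputs. So $W=V-D$ both in the recursion and in Eq.~(\ref{mag}). In the recursion also $W+1\le U$, so $02$ is never produced. The other five messages form a chain and have positive probabilities. Their law is determined by $x,r,\tilde x,\tilde r$.

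Set $\tau=y+1$, $\tilde\tau=D-3-\tau$, $\tilde U=4-V$, and
\[
b_k=\Phi\big((1-\tau-k)/\sigma\big),\qquad \tilde b_k=\Phi\big((1-\tilde\tau-k)/\sigma\big).
\]
The fixed point equations become
\begin{equation}
x=\av{b_U},\qquad \tilde r=\av{b_{U+1}},\qquad
\tilde x=\av{\tilde b_{\tilde U}},\qquad r=\av{\tilde b_{\tilde U+1}}.
\label{four}
\end{equation}
They are symmetric under exchanging quantities with and without a tilde.

Let $q=\Phi(-1/\sigma)$. Log-concavity of $\Phi$ gives $\Phi(-2/\sigma)\le2q^2$. At $\tau=0$ we have $(b_0,b_1,b_2)=(1-q,\frac12,q)$, and hence
\begin{equation}
\begin{gathered}
x(1-r)+q(w^2-x^2)\le\av{b_U}\le x(1-r)+q,\\
\tfrac12x^2\le\av{b_{U+1}}\le\tfrac12(x+2q)^2.
\end{gathered}
\label{sand}
\end{equation}
The upper bounds remain true for $\tau\ge0$ and the lower bounds for $\tau\le0$. For $0<\tau\le\sigma q^2$ the lower bounds lose at most $q^2$. The same statements hold with tildes.

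Now let $q$ be small and $3\le D\le3+\sigma q^2$. At $\tau=0$, consider the law $\pi^\circ$ with
\[
(x,\tilde r,\tilde x,r)=(1/4,\ 1/32,\ 64q,\ 2200q^2).
\]
By Eq.~(\ref{sand}), its image has $x'\ge1/4+q/2-O(q^2)$, $\tilde r'\ge1/32$, $\tilde x'\le63q$ and $r'\le2178q^2$. Thus $T\pi^\circ\preceq\pi^\circ$, and the least fixed point has $\tilde x\le64q<1/4$.

For $\tau\ge0$ we have $\tilde\tau\le\sigma q^2$. Suppose that $\tilde x=1/4$. Equation~(\ref{sand}) gives in turn
\[
r\ge1/32-q^2,\qquad x\le q/r=O(q),\qquad \tilde r=O(q^2),\qquad \tilde x\ge1/4+q/2-O(q^2).
\]
The last is a contradiction when $q$ is below an absolute constant. So $\tilde x$ skips $1/4$, which proves (b).

\section{Absence of jumps}
\label{appC}

\subsection{Strong disorder}

Changing one input moves each of the four thresholds in Eq.~(\ref{rule}) by at most $2$. The Lipschitz constant of $T$ in total variation is therefore at most $8(z-1)/(\sigma\sqrt{2\pi})$. For $\sigma\ge4(z-1)$ the map is a contraction, uniformly in $H$, and its fixed point is continuous in $H$.

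\subsection{A criterion for $z=3$, $D\ge3$}

For an increasing set $A$, $\pi(A)$ is a supremum of continuous nondecreasing functions of $H$, and so is left continuous. Suppose that the linearization of Eq.~(\ref{four}) is nonsingular at $\pi(H_0)$. The implicit function theorem gives a continuous branch of fixed points through it. For $H$ slightly above $H_0$, the least fixed point lies between $\pi(H_0)$ and this branch. Hence $\pi$ and $m$ are continuous at $H_0$.

Put $d_k=b_k-b_{k+1}$ and $A_j=2(xd_j+wd_{j+1}+rd_{j+2})$. The first two equations in (\ref{four}) linearize to
\[
\delta x=A_0\,\delta x-A_1\,\delta r,\qquad \delta\tilde r=A_1\,\delta x-A_2\,\delta r.
\]
If $A_0<1$, they give $\delta\tilde r=-G\,\delta r$ with
\begin{equation}
G=A_2+\frac{A_1^2}{1-A_0}.
\end{equation}
Likewise $\delta r=-\tilde G\,\delta\tilde r$. It is enough to show that $A_0<1$, $\tilde A_0<1$ and $G\tilde G<1$ at every solution of Eq.~(\ref{four}).

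We use two elementary facts. The random field falls in an interval of length $2$ with probability at most $1-2q$. It falls in an interval of length $1$ lying on one side of the origin with probability at most $\frac12-q$.

\subsection{Bounds for $\tau\ge0$}

Here $\lambda=1-2b_1\ge0$, $b_2\le q\le1-b_0$ and $d_1\ge d_2\ge d_3\ge d_4$. Moving the weight $r$ from $u=2$ to $u=1$ can only increase $\av{b_U}$. This gives
\[
(1-b_0)x^2+\lambda x(1-x)\le b_2(1-x)^2,
\]
so $x\le\frac12$ and $\lambda x\le b_2(1-x)$. Also $A_j\le2[xd_j+(1-x)d_{j+1}]$ for $j=0,1,2$. In particular,
\[
1-A_0\ge1-2xd_0-2(1-x)d_1=\lambda+2(1-b_0)x+2[b_2(1-x)-\lambda x].
\]
The right side is at least $\lambda$. The middle expression is linear in $x$, and is at least $2q$ at both $x=0$ and $x=\frac12$. Altogether,
\begin{equation}
1-A_0\ge\max(\lambda,2q),\qquad
A_1\le\min\!\big(b_1,\ 2b_2(1+d_1/\lambda)\big),\qquad
A_2\le\min(b_2,\ 1-2q).
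\end{equation}
We draw four conclusions.

(i) For $\tau\ge0$, $G\le1-2q+1/(8q)\le1/(4q)$.

(ii) For $\tau>0$, $A_1\le2q/\lambda$ and $A_2\le2xb_2+2b_3\le2q^2/\lambda+4q^2$. Hence $G\le10q^2/\lambda^3$.

(iii) For $\tau\ge\frac12$, $\lambda\ge2\Phi(\frac1{2\sigma})-1\ge d_1$. Log-concavity then gives $A_1^2\le4b_1b_2\le4\Phi(-\frac1{2\sigma})\Phi(-\frac3{2\sigma})\le4q^2$. Hence $G\le3q$.

(iv) For $\tau\ge1$, $b_1\le q$, $b_2\le2q^2$ and $1-A_0\ge\max(1-2q,2q)\ge\frac12$. Hence $G\le4q^2$.

\subsection{Bounds for $\tau<0$}

Subtracting $xA_0$ from $x=\av{b_U}$ gives the identity
\[
x(1-A_0)=x^2(b_1-d_0)+(w^2+2xw)b_2+2(x+w)rb_3+r^2b_4.
\]
For $\tau<0$, both $b_1-d_0$ and $b_2$ are at least $q$. The right side is thus at least $q(x+w)^2\ge qx(1-r)$. Since $r\le\tilde b_1$, we get $1-A_0\ge q(1-\tilde b_1)>0$. Therefore
\begin{equation}
G\le B+\frac{B^2}{q(1-\tilde b_1)},
\label{neg}
\end{equation}
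where $B$ is any common upper bound on the $A_j$. Both $B=2$ and $B=\sqrt{2/\pi}/\sigma$ are allowed.

\subsection{Proof of Theorem~\ref{t2}(c) and (d)}

The bounds above show that $A_0<1$ and $\tilde A_0<1$ always. By symmetry assume $\tau\le\tilde\tau$, so that $\tilde\tau\ge(D-3)/2$.

Let $D>3$. Then $\tilde b_1\le\frac12$, and (i) and Eq.~(\ref{neg}) with $B=2$ give $G\le9/q$ for either sign of $\tau$. By (ii),
\[
G\tilde G\le\frac{90\,q}{\big[2\Phi\big(\frac{D-3}{2\sigma}\big)-1\big]^3}.
\]
This does not depend on $H$ and tends to zero with $\sigma$, which proves (c).

Let $D\ge4$. If $\tau\ge0$, then (i) and (iii) give $G\tilde G\le3/4$. If $\tau<0$, then $\tilde\tau>1$, so $\tilde b_1\le q$ and $\tilde G\le4q^2$. Put $s=1/\sigma$ and $B=s\sqrt{2/\pi}$. The Gaussian tail bound $sq\le\phi(s)$ gives
\[
qB\le1/\pi,\qquad qB^2\le(2/\pi)\phi(1)<0.155.
\]
For $q\le1/6$, Eq.~(\ref{neg}) yields
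\[
G\tilde G\le\frac{4q}{\pi}+\frac{0.62}{1-q}<0.96.
\]
For $q\ge1/6$ we have $s<0.97$ and $B<0.774$, so $G\le B+B^2/(1-B)=B/(1-B)$. It then suffices that $B+4q^2B<1$. The left side is at most $B+4q/\pi$, which is convex in $s\ge0$. This function equals $2/\pi$ at $s=0$ and is below $0.99$ at $q=1/6$, so it is below $1$ throughout. This proves (d). \qed

\end{document}
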